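\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\X}{{\boldsymbol X}}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bw}{{\boldsymbol \xi}}
\newcommand{\val}{\operatorname{val}}

\title{The Siegel--Shidlovskii method at moving points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic independence measures of Siegel, of Lang, and of Adamczewski and Faverjon concern the values of $E$-functions at a fixed algebraic point. We prove a measure for arbitrary $E$-functions in which the point is allowed to move. The logarithm of our bound is linear in the modulus of the point and grows more slowly than any power of its multiplicative height. We deduce a transcendence measure for the zeros of every $E$-function. For example, each zero $\zeta$ of the Bessel function $J_0$ satisfies
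$|\zeta-p/q|\geq\exp(-\exp(C\sqrt{\log q\log\log q}\,))$.
We also obtain, for all $E$-functions, an analogue of Mahler's bound for the distance from $e^b$ to the nearest integer. It has the form $\exp(-b^{1+o(1)})$, where the exponent $1$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Siegel's theorem on the Bessel function~\cite{Si29} can be read in two ways. It says that $J_0(\alpha)$ is transcendental when $\alpha\neq0$ is algebraic. It also says that the non-zero points where $J_0$ takes an algebraic value, and its zeros in particular, are transcendental. The same is true of the Siegel--Shidlovskii Theorem~\cite{Sh}, which applies to any vector $\f=(f_1,\ldots,f_m)$ of $E$-functions solving a system
\begin{equation}\label{eq:sys}
Y'(z)=A(z)Y(z),\qquad A\in\mathcal M_m(\Q(z)).
\end{equation}

Quantitative work has mostly followed the first reading. For algebraically independent functions, Lang~\cite{La62} obtained a lower bound $C_1H^{-C_2d^m}$ for $|P(\f(\alpha))|$, where $P$ is a non-zero integer polynomial of degree at most $d$ and height at most $H$. Adamczewski and Faverjon~\cite{AF} have now removed all independence assumptions, which solves a problem of Shidlovskii. Their result is a Liouville inequality for values of $E$-functions. As in Lang's theorem, the constants depend on $\alpha$ in an unspecified way.

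At least three natural questions turn on this dependence.

\begin{itemize}
\item[{\rm (i)}] How closely can a zero of an $E$-function be approximated by algebraic numbers? These zeros include $\pi$, the logarithms of algebraic numbers and the Bessel zeros. See~\cite{FRzeros} for a study of their arithmetic.

\item[{\rm (ii)}] How close to an integer can $f(b)$ be when $b$ is a large integer? For $f(z)=e^z$, this is a problem of Mahler; see~\cite{Wa04}.

\item[{\rm (iii)}] At which transcendental points does the conclusion of the Siegel--Shidlovskii Theorem persist?
\end{itemize}

Much is known for the exponential function, thanks to its addition formula. Mahler~\cite{Ma53} gave transcendence measures for logarithms of algebraic numbers and proved that $|e^b-a|\geq b^{-Cb}$ for all integers $a$ and $b\geq2$. The irrationality exponent of $\pi$ has recently been shown to equal~$2$~\cite{OAI}.

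For general $E$-functions, variable points were considered by Galochkin~\cite{Ga70} and V\"a\"an\"anen~\cite{Va77}, and more recently by Fischler and Rivoal~\cite{FRlog}. The latter obtained an irrationality measure of the form $\exp(-Cq^{\kappa})$ for logarithms of values of $E$-functions with rational coefficients. Such a logarithm is the quotient of a linear form in $E$-values at a moving point, in the sense that approximating $\log f(1)$ by $p/q$ amounts to bounding $f(1)-e^{p/q}$ from below. The published bounds of this kind that we know of lose at least a fixed power of the height of the point inside the exponential. In this article, we bring the loss below every power, for all $E$-functions, and apply the result to {\rm (i)--(iii)}.

\subsection{A measure that is uniform in the point}

Let $h(\alpha)$ denote the absolute logarithmic Weil height of $\alpha$. For an integer $t\geq1$ and a real number $h\geq3$, put
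\[
\psi_t(h):=h^{\frac t{t+1}}(\log h)^{\frac1{t+1}}.
\]
Note that $\psi_t(h)=o(h)$ as $h\to\infty$.

\begin{thm}\label{thm:measure}
Let $f_1,\ldots,f_r$ be $E$-functions, and assume that the differential field they generate over $\Q(z)$ has transcendence degree $t\geq1$. For all integers $d,D\geq1$, there is a constant $C>0$, depending only on these functions, $d$ and $D$, with the following property.

Let $\alpha\neq0$ be an algebraic number of degree at most $D$, and let $h\geq\max\{3,h(\alpha)\}$. Let $P\in\Z[Z,X_1,\ldots,X_r]$ have degree at most $d$ and coefficients of absolute value at most $H$. Then the number $\Lambda:=P(\alpha,f_1(\alpha),\ldots,f_r(\alpha))$ is zero or satisfies
\[
\log|\Lambda|\geq-C\,h^{\frac t{t+1}}\log H-(1+|\alpha|)\exp\bigl(C\psi_t(h)\bigr).
\]
\end{thm}

As in~\cite{AF}, no independence is assumed, and no non-zero point is excluded. Theorem~\ref{thm:measure} is a specialization of Theorem~\ref{thm:main}, where the dependence on $d$ and $D$ is explicit as well. For a fixed point, that theorem gives back the exponent of $H$ found in~\cite{AF}; see Remark~\ref{rem:fixed}.

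\subsection{Zeros of \texorpdfstring{$E$}{E}-functions}

An algebraic zero is covered by Liouville's inequality. For all other zeros, we have the following answer to Question~{\rm (i)}.

\begin{thm}\label{thm:zeros}
Let $f\neq0$ be an $E$-function satisfying a homogeneous linear differential equation of order $m\geq2$ over $\Q(z)$, and let $\zeta$ be a transcendental zero of $f$. There is a constant $C>0$, depending only on $f$, $m$ and $\zeta$, such that
\[
|\zeta-\alpha|\geq\exp\Bigl(-\exp\bigl(CD^m\log(2D)+CD\,\psi_{m-1}(h)\bigr)\Bigr)
\]
for every algebraic number $\alpha$ of degree at most $D$ and every $h\geq\max\{3,h(\alpha)\}$.
\end{thm}

Bessel's equation has order $2$. Hence each zero $\zeta$ of $J_0$ satisfies
\[
\Bigl|\zeta-\frac pq\Bigr|\geq\exp\Bigl(-\exp\bigl(C\sqrt{\log q\,\log\log q}\,\bigr)\Bigr)
\qquad(p\in\Z,\ q\geq3).
\]
The theorem also applies to the solutions of $f(z)=\beta$, with $\beta\in\Q$, since $f-\beta$ is an $E$-function.

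Recall that a real irrational number with convergents $p_k/q_k$ is a \emph{Brjuno number} if $\sum_kq_k^{-1}\log q_{k+1}$ converges. Concerning Question~{\rm (iii)}, we deduce the following.

\begin{coro}\label{coro:points}
Let $\zeta\in\C$. Assume that, for some $\varepsilon>0$, there are infinitely many algebraic numbers $\alpha$ of bounded degree with $|\zeta-\alpha|\leq\exp(-e^{\varepsilon h(\alpha)})$. Then, for all $E$-functions $f_1,\ldots,f_r$,
\[
{\rm tr.deg}_{\Q}\bigl(\zeta,f_1(\zeta),\ldots,f_r(\zeta)\bigr)
=1+{\rm tr.deg}_{\Q(z)}(f_1,\ldots,f_r).
\]
This applies to every real irrational number that is not a Brjuno number. In particular, the real irrational zeros of a non-zero $E$-function are Brjuno numbers.
\end{coro}

\subsection{Mahler's problem for arbitrary \texorpdfstring{$E$}{E}-functions}

The modulus of $\alpha$ enters Theorem~\ref{thm:measure} only linearly. This is what is needed for Question~{\rm (ii)}.

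\begin{thm}\label{thm:Mahler}
Let $f$ be a transcendental $E$-function, and let $t$ be the transcendence degree over $\Q(z)$ of the differential field generated by $f$. There is a constant $C>0$ such that
\[
|f(b)-a|\geq\exp\bigl(-b\,e^{C\psi_t(\log b)}\bigr)=\exp\bigl(-b^{1+o(1)}\bigr)
\]
for all integers $b\geq21$ and $a\neq f(b)$.
\end{thm}

The example $f(z)=e^{-z}$, $a=0$, shows that the exponent $1$ cannot be lowered.

\subsection{What is not proved}

These results fall short of what one expects. The zeros of $E$-functions should have finite irrationality exponent, and Theorem~\ref{thm:zeros} does not show that a zero of $J_0$ is not a Liouville number. Likewise, Theorem~\ref{thm:Mahler} does not reach the bound $e^{-Cb}$ asked for by Mahler. For the exponential function itself, both theorems are weaker than the classical ones. Their interest is that they need no functional equation other than~\eqref{eq:sys}.

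\subsection{Organization of the paper}

Section~\ref{sec:method} explains what moving the point costs and how we pay for it. The main estimate is stated and proved in Section~\ref{sec:main}. The results above are derived from it in Section~\ref{sec:applications}. Appendix~\ref{app:mult} gives a proof of the multiplicity estimate of Bertrand and Beukers in the form that we use.

\subsection{Notation and definitions}

Number fields are subfields of $\C$. For a number field $\LL$, the absolute value $|\cdot|_v$ attached to a place $v$ extends a standard absolute value of $\QQ$, and $w_v:=[\LL_v:\QQ_v]/[\LL:\QQ]$. The place given by the inclusion $\LL\subset\C$ is denoted by $v_0$. If $\boldsymbol x$ is a non-zero vector or polynomial over $\LL$, then $\|\boldsymbol x\|_v$ is the largest $v$-adic absolute value of its coefficients, and
\[
h(\boldsymbol x):=\sum_vw_v\log\|\boldsymbol x\|_v\geq0 .
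\]
We write $\|\cdot\|$ for the maximum norm over $\C$. For a number $\alpha$, the symbol $h(\alpha)$ means $h((1,\alpha))$.

We use $E$-functions in the strict sense. They are the series $\sum_ja_jz^j/j!$ with coefficients in a number field which satisfy a linear differential equation over $\Q(z)$, and for which the conjugates of $a_j$ and the least common denominator of $a_0,\ldots,a_j$ are bounded by $\gamma^{j+1}$ for some $\gamma\geq1$. The order of vanishing at $0$ is denoted by $\val$.

\section{The method at a moving point}\label{sec:method}

We follow the presentation of the Siegel--Shidlovskii method given in~\cite{AF}. One builds an invertible matrix from three kinds of rows: specialized functional relations, multiples of the polynomial under study (the \emph{putative forms}), and forms coming from Pad\'e approximants.

\subsection{Siegel's argument in terms of heights}

Siegel's determinant argument takes the following form.

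\begin{lem}\label{lem:det}
Let $\LL$ be a number field of degree at most $D$. Let $\ell_1,\ldots,\ell_\nu$ be linearly independent linear forms in $\nu$ variables over $\LL$, and let $\bw\in\C^\nu\setminus\{0\}$. Let $M_{i,v}\geq\|\ell_i\|_v$ be real numbers, equal to $1$ for almost all $v$, and put
\[
S:=\log\nu!+\sum_{i=1}^\nu\sum_vw_v\log M_{i,v}.
\]
Then
\[
\max_{1\leq i\leq\nu}\frac{|\ell_i(\bw)|}{M_{i,v_0}\|\bw\|}\geq e^{-DS}.
\]
\end{lem}

\begin{proof}
Let $\varepsilon$ be this maximum. As $S\geq0$, we may assume that $\varepsilon<1$. The determinant $\Delta\neq0$ of the forms satisfies $|\Delta|_v\leq\prod_iM_{i,v}$ at finite places and $|\Delta|_v\leq\nu!\prod_iM_{i,v}$ at infinite ones. Cramer's rule, applied to a largest coordinate of $\bw$, improves the bound at $v_0$ by the factor $\varepsilon$. The product formula now gives $0\leq w_{v_0}\log\varepsilon+S$, and $w_{v_0}\geq1/D$.
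\end{proof}

We call $\sum_vw_v\log M_{i,v}$ the \emph{cost} of the row $\ell_i$.

\subsection{The cost of moving the point}

The rest of this section is informal and ignores constant factors. Put $h=h(\alpha)$, and suppose that $|\alpha|$ is bounded.

Consider the monomials of degree $\delta$ in the functions. They span a space of dimension $\mu\approx\delta^t$. The functional relations and the putative forms leave $\kappa\approx\delta^{t-1}$ rows to be filled. A Pad\'e approximant of degree $n$ vanishes at $0$ to an order $T\approx\mu n$, so that its value at $\alpha$ is about $e^{-T\log n}$. Specializing at $\alpha$ adds $n(h+\log n)$ to the cost of each of the $\kappa$ rows. Lemma~\ref{lem:det} is therefore useful only if
\[
\delta\log n\gg h+\log n.
\]
If $\delta$ is fixed, this forces $n$ to exceed a power of $e^{h}$. Our first step is to let $\delta$ grow with~$h$.

\subsection{The new construction}

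A large $\delta$ makes the coefficients of the approximant expensive. Classically, all the rows are derivatives of a single approximant. Shidlovskii's lemma requires it to vanish to an order greater than $(\mu-1)n$, and Siegel's lemma then bounds its height by $\mu T\log\delta$. This amount is paid $\kappa$ times.

We impose only half of the vanishing conditions and keep a whole basis of the space of solutions. The heights of its elements add up to at most $T^2\log\delta$. At each stage of the completion of the matrix, at least $n/4$ of these elements can supply a new row, so the most expensive ones are never needed. As a result, the $\kappa$ rows \emph{together} cost $\mu T\log\delta$. The conditions become
\[
\log n\gg\delta^t\log\delta\qquad\text{and}\qquad\delta\log n\gg h,
\]
and they are met with $\log n\approx\psi_t(h)$.

The idea of using all the solutions of Siegel's linear system is not new. It underlies the theorem of Bombieri and Vaaler~\cite{BV83} and the interpolation determinants of Laurent~\cite{Lau91}, which Sert~\cite{Se99} applied to the Lindemann--Weierstrass theorem. Treating the functional relations as rows is the idea of~\cite{AF}. It matters here because the cost of these rows is independent of $\delta$.

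\section{The main estimate}\label{sec:main}

\subsection{Notation and statement}

Let $\K$ be a number field, and let $\f=(f_1,\ldots,f_m)$ be a non-zero vector of $E$-functions in $\K[[z]]$ satisfying~\eqref{eq:sys}, with $A\in\mathcal M_m(\K(z))$. Let $\tau$ be the transcendence degree over $\K(z)$ of the field generated by the quotients $f_i/f_j$, $f_j\neq0$. If $\alpha$ is not a pole of $A$, then $\f(\alpha)\neq0$.

\begin{thm}\label{thm:main}
Assume that $\tau\geq1$. There is a constant $c\geq1$, depending only on $\K$, $\f$ and $A$, with the following property.

Let $\LL\supset\K$ be a number field of degree at most $D$, and let $\alpha\in\LL^\times$ be a point that is not a pole of $A$. Let $P\in\LL[X_1,\ldots,X_m]$ be homogeneous of degree $d\geq1$, with $P(\f(\alpha))\neq0$. Let
\[
\varrho\geq1+|\alpha|+\max\{0,-\log\|\f(\alpha)\|\}.
\]
Let $\delta$ and $n$ be positive integers, with $n$ divisible by $4$. Put $L:=\log(n/\varrho)$, and assume that
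\begin{align}
L&\geq cD\,\delta^\tau\log(2\delta),\label{eq:C1}\\
\delta L&\geq cDd\,\bigl(h(\alpha)+\log n\bigr),\label{eq:C2}\\
nL&\geq cD\,h(P).\label{eq:C3}
\end{align}
Then
\[
|P(\f(\alpha))|\geq\|P\|\,\|\f(\alpha)\|^d\,\exp(-c\,\delta^\tau nL).
\]
\end{thm}

In this section, the constants implied by $\ll$ and $O(\cdot)$ depend only on $\K$, $\f$ and $A$. They do not depend on $c$, which is taken large with respect to all of them.

Write $\X=(X_1,\ldots,X_m)$. A subscript $\delta$ denotes the homogeneous part of degree $\delta$ in~$\X$. Let $\mathfrak I\subset\K[z,\X]$ be the ideal generated by the relations among $f_1,\ldots,f_m$ that are homogeneous in~$\X$. Fix generators $G_1,\ldots,G_a$ of $\mathfrak I$, homogeneous in $\X$.

Let $\nu$ be the number of monomials of degree $\delta$ in $\X$. We view an element of $\LL[\X]_\delta$ as a linear form in these monomials. Their values at $\f(\alpha)$ form a vector $\bw\in\C^\nu$, with $\|\bw\|=\|\f(\alpha)\|^\delta$. Let $\mu=\mu(\delta)$ be the dimension of the $\K(z)$-vector space spanned by their values at $\f(z)$. The function $\mu(\cdot)$ is the Hilbert function of a graded domain of dimension $\tau+1$, so it is eventually a polynomial of degree $\tau$. Since some quotient $f_i/f_j$ is transcendental, $\mu>\delta$. We put
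\[
T:=\mu n/2\qquad\text{and}\qquad k:=n/4 .
\]

Condition~\eqref{eq:C1} gives $n\geq\varrho\,(2\delta)^c$. Thus $n$ exceeds $\varrho$ and any fixed polynomial in $\delta$, $\mu$ and~$\nu$. In particular, $n\geq\nu^2$. Since $\log n\geq L$, Condition~\eqref{eq:C2} gives $\delta\geq cDd$.

Finally, choose $q\in\mathcal O_\K[z]$ whose zeros are the poles of $A$ and such that $qA$ has entries in $\mathcal O_\K[z]$. Let $\theta$ be the largest degree of $q$ and of these entries. The derivation
\[
\Theta:=q\,\frac{\partial}{\partial z}+\sum_{i,j}qA_{i,j}\,X_j\frac{\partial}{\partial X_i}
\]
preserves $\K[z,\X]_\delta$ and raises the degree in $z$ by at most $\theta$. It satisfies
\[
(\Theta U)(z,\f(z))=q(z)\frac{d}{dz}\,U(z,\f(z)).
\]

\subsection{Functional relations and putative forms}

Let $\mathfrak p$ be the ideal of $\LL[\X]$ generated by the polynomials $G_i(\alpha,\X)$. A theorem of Andr\'e states that they generate a prime ideal of $\Q[\X]$; see \cite[Thm.~1.6.1(3)]{An14}, or \cite[(A2) and Appendix~I]{AF}. This is also a consequence of Beukers' lifting theorem~\cite{Be06}. Hence $\mathfrak p$ is prime.

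\begin{lem}\label{lem:first}
The space $\mathcal F:=\mathfrak p_\delta+P\cdot\LL[\X]_{\delta-d}$ has codimension $\kappa\ll d\mu/\delta$ in $\LL[\X]_\delta$. It has a basis consisting of $\nu-\mu$ forms of height $O(1+h(\alpha))$ which vanish at $\bw$, and of $\mu-\kappa$ products of $P$ by a monomial.
\end{lem}

\begin{proof}
For every $j$, the $\K[z]$-module $\K[z,\X]_j/\mathfrak I_j$ is finitely generated and torsion-free, hence free of rank $\mu(j)$. Specializing at $\alpha$, we see that $\LL[\X]/\mathfrak p$ has Hilbert function $\mu(\cdot)$, whatever $\alpha$ may be. This ring is a domain, and $P\notin\mathfrak p$ because $P(\f(\alpha))\neq0$. Since $\delta\geq cd$, we get
\[
\kappa=\mu(\delta)-\mu(\delta-d)\ll d\,\delta^{\tau-1}\ll d\mu/\delta .
\]
Choose a basis of $\mathfrak p_\delta$ among the products of the $G_i(\alpha,\X)$ by monomials, and complete it with products of $P$ by monomials. Multiplying by a monomial does not change the height.
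\end{proof}

\subsection{The space of Pad\'e approximants}

Let
\[
\mathcal N:=\{U\in\K[z,\X]_\delta:\ \val U(z,\f(z))\geq T\},
\qquad
\mathcal U:=\{U\in\mathcal N:\ \deg_zU<n\}.
\]
We write an element of $\mathcal U$ as
\[
U=\sum_{|\boldsymbol i|=\delta}\ \sum_{0\leq s<n}p_{\boldsymbol i,s}\,\frac{z^s}{s!}\,\X^{\boldsymbol i},
\]
and we let $\bp(U)\in\K^{\nu n}$ be the vector of the $p_{\boldsymbol i,s}$. If $g_{\boldsymbol i}:=\f^{\boldsymbol i}$ and $R(z):=U(z,\f(z))$, then
\begin{equation}\label{eq:Rj}
R^{(j)}(0)=\sum_{\boldsymbol i}\ \sum_{s\leq\min\{j,n-1\}}\binom js\,g_{\boldsymbol i}^{(j-s)}(0)\,p_{\boldsymbol i,s}.
\end{equation}

\begin{lem}\label{lem:basis}
The $\K$-vector space $\mathcal U$ has a basis $U_1,\ldots,U_l$ such that
\[
\sum_{s=1}^lh(\bp(U_s))\ll T^2\log(2\delta).
\]
\end{lem}

\begin{proof}
Let $d_j$ be the least common denominator of the numbers $f_i^{(s)}(0)$, $1\leq i\leq m$, $s\leq j$. Fix $\gamma\geq1$ such that $d_j$ and all conjugates of the $f_i^{(j)}(0)$ are bounded by $\gamma^{j+1}$. By the Leibniz formula, all conjugates of $g_{\boldsymbol i}^{(j)}(0)$ are bounded by
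\begin{equation}\label{eq:gj}
\gamma^\delta(\gamma\delta)^j .
\end{equation}
If $j_1\geq\cdots\geq j_\delta\geq0$ have sum at most $T$, then $j_i\leq T/i$. Thus the numbers $g_{\boldsymbol i}^{(j)}(0)$, $j\leq T$, have the common denominator
\[
\prod_{i=1}^\delta d_{\lfloor T/i\rfloor}\leq\gamma^{\delta+T(1+\log\delta)}.
\]
By~\eqref{eq:Rj}, the space $\mathcal U$ is therefore the kernel of a matrix with $T$ rows and $\nu n$ columns, whose entries together with $1$ form a vector of height $\eta\ll T\log(2\delta)$.

The theorem of Bombieri and Vaaler (\cite{BV83}; see \cite[\S2.9]{BG}) states that such a kernel has a basis whose heights add up to at most
\[
T\Bigl(\eta+\frac12\log(\nu n)\Bigr)+\frac{\nu n}{2[\K:\QQ]}\log|\operatorname{disc}\K| .
\]
Since $\nu\leq n\leq T$, the lemma follows.
\end{proof}

The next lemma replaces Shidlovskii's lemma. It rests on the following multiplicity estimate, due to Bertrand and Beukers~\cite{BB85}. The dependence on $\delta$ is essential for us, so we recall the proof in Appendix~\ref{app:mult}.

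\begin{prop}\label{prop:mult}
There is a constant $c_0$, depending only on $A$, with the following property. If $U\in\K[z,\X]_\delta$ and $U(z,\f(z))\neq0$, then
\[
\val U(z,\f(z))\leq\mu\deg_zU+c_0\,\mu(\mu+\delta).
\]
\end{prop}

\begin{lem}\label{lem:onto}
The linear map
\[
\mathcal U\otimes_\K\LL\longrightarrow(\LL[\X]_\delta)^k,\qquad
U\longmapsto\bigl((\Theta^jU)(\alpha,\X)\bigr)_{0\leq j<k},
\]
is surjective.
\end{lem}

\begin{proof}
The quotient of $\K[z,\X]_\delta\simeq\K[z]^\nu$ by $\mathcal N$ embeds in $\K[[z]]/(z^T)$. Hence $\mathcal N$ is a free $\K[z]$-module of rank $\nu$, and the determinant of any basis is a monomial in $z$ of degree at most $T$.

Choose a basis $B_1,\ldots,B_\nu$ with the least possible sum of degrees in $z$. The leading coefficient vectors of the $B_i$ are linearly independent, for a relation among them would allow us to lower one of the degrees. It follows that $\sum_i\deg_zB_i$ is the degree of the determinant, and so is at most $T$.

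Put $E:=c_0\mu(\mu+\delta)$. Since $c$ is large, $E\leq n/4$. Fix an index $i$. As $\mathfrak I_\delta$ has rank $\nu-\mu$, at least $\mu-1$ of the $B_j$, $j\neq i$, lie outside $\mathfrak I_\delta$. By Proposition~\ref{prop:mult}, each of them has degree at least $(T-E)/\mu$. Therefore
\[
\deg_zB_i\leq T-(\mu-1)\frac{T-E}{\mu}\leq\frac T\mu+E\leq\frac{3n}4 .
\]
Thus $(z-\alpha)^sB_i$ belongs to $\mathcal U\otimes\LL$ for $0\leq s<k$. The $j$th component of its image is zero for $j<s$ and equals $s!\,q(\alpha)^sB_i(\alpha,\X)$ for $j=s$. Now $q(\alpha)\neq0$, and the forms $B_i(\alpha,\X)$ are a basis of $\LL[\X]_\delta$ because $\alpha\neq0$. This proves the surjectivity.
\end{proof}

\subsection{Completing the matrix}

We can now select the missing rows.

\begin{lem}\label{lem:select}
There are non-zero elements $V_1,\ldots,V_\kappa$ of $\mathcal U$ and integers $0\leq j_1,\ldots,j_\kappa<k$ such that the forms $(\Theta^{j_i}V_i)(\alpha,\X)$ span a complement of $\mathcal F$ in $\LL[\X]_\delta$, and
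\[
\sum_{i=1}^\kappa h(\bp(V_i))\ll\mu T\log(2\delta).
\]
\end{lem}

\begin{proof}
Order the basis of Lemma~\ref{lem:basis} so that the numbers $h_s:=h(\bp(U_s))$ are non-increasing.

Let $\mathcal F'$ be a subspace of $\LL[\X]_\delta$ of codimension $i\geq1$. By Lemma~\ref{lem:onto}, the elements $U$ such that $(\Theta^jU)(\alpha,\X)\in\mathcal F'$ for all $j<k$ form a subspace of codimension $ik$ in $\mathcal U\otimes\LL$. Hence $l\geq ik$, and this subspace cannot contain all of the $l-ik+1$ vectors $U_{ik},\ldots,U_l$. So there are $s\geq ik$ and $j<k$ with $(\Theta^jU_s)(\alpha,\X)\notin\mathcal F'$. Put $V_i:=U_s$ and $j_i:=j$. Then
\[
h(\bp(V_i))\leq h_{ik}\leq\frac1k\bigl(h_{(i-1)k+1}+\cdots+h_{ik}\bigr).
\]

Start with $\mathcal F'=\mathcal F$ and $i=\kappa$, add the new form to $\mathcal F'$, and continue down to $i=1$. The blocks of indices on the right-hand side are disjoint, so
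\[
\sum_{i=1}^\kappa h(\bp(V_i))\leq\frac1k\sum_{s=1}^lh_s\ll\frac{T^2}{n}\log(2\delta)\ll\mu T\log(2\delta).\qedhere
\]
\end{proof}

The remaining estimates are the classical ones, with $\alpha$ kept visible.

\begin{lem}\label{lem:estimates}
There are real numbers $N_v\geq1$, equal to $1$ for almost all places $v$ of $\LL$, with
\[
\sum_vw_v\log N_v\ll n\bigl(h(\alpha)+\log n\bigr),
\]
such that the following holds. For every $U\in\mathcal U$ and every $j<k$, the form $\ell:=(\Theta^jU)(\alpha,\X)$ satisfies
\begin{itemize}
\item[\rm (a)] $\|\ell\|_v\leq N_v\|\bp(U)\|_v$ for all $v$;
\item[\rm (b)] $|\ell(\bw)|\leq e^{-TL/4}\,\|\bp(U)\|\,\|\bw\|$.
\end{itemize}
\end{lem}

\begin{proof}
The degree of $\Theta^jU$ in $z$ is at most $(\theta+1)n$. As $\Theta$ has integral coefficients, at a finite place we may take
\[
N_v:=|n!|_v^{-1}\max\{1,|\alpha|_v\}^{(\theta+1)n}.
\]
At an infinite place, the absolute values of the coefficients of $U$ add up to at most $3\nu\|\bp(U)\|_v$. Each application of $\Theta$ multiplies this sum by $O(n+\delta)=O(n)$. We may thus take
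\[
N_v:=n^{O(n)}\max\{1,|\alpha|_v\}^{(\theta+1)n}.
\]
This proves~{\rm (a)} and the bound for the $N_v$.

Let $R(z):=U(z,\f(z))$. By \eqref{eq:Rj} and~\eqref{eq:gj}, we have $|R^{(s)}(0)|\leq\nu\gamma^\delta(2\gamma\delta)^s\|\bp(U)\|$ for all $s$. Moreover, $R^{(s)}(0)=0$ for $s<T$. For $s\geq T\geq\delta n/2$,
\[
\frac{(2\gamma\delta\varrho)^s}{s!}\leq\Bigl(\frac{2e\gamma\delta\varrho}{T}\Bigr)^s\leq\bigl(4e\gamma\,e^{-L}\bigr)^s\leq e^{-sL/2},
\]
because $L\geq c\log2$. It follows that
\[
\max_{|z|\leq\varrho}|R(z)|\leq2\nu\gamma^\delta e^{-TL/2}\|\bp(U)\|.
\]
The disc $|z-\alpha|\leq1$ is contained in $|z|\leq\varrho$, where $|q|\ll\varrho^\theta\leq n^\theta$. Apply Cauchy's inequality $j$ times, reducing the radius by $1/n$ each time. This gives
\[
|\ell(\bw)|=\Bigl|\Bigl(\Bigl(q\frac d{dz}\Bigr)^jR\Bigr)(\alpha)\Bigr|\leq n^{O(n)}e^{-TL/2}\|\bp(U)\|.
\]
By~\eqref{eq:C2}, we have $n\log n\leq n\delta L/c\leq2TL/c$. Finally, $\|\bw\|\geq e^{-\delta\varrho}\geq e^{-\delta n}\geq e^{-2T}$. Assertion~{\rm (b)} follows for $c$ large.
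\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

The $\nu-\kappa$ forms of Lemma~\ref{lem:first} and the $\kappa$ forms of Lemma~\ref{lem:select} make up a basis of $\LL[\X]_\delta$. We apply Lemma~\ref{lem:det} to it. For a form $\ell$ of the first family we take $M_v=\|\ell\|_v$. For the form coming from $V_i$ we take $M_v=N_v\|\bp(V_i)\|_v$. Adding up the costs, we find
\[
S\ll\nu\bigl(\log\nu+1+h(\alpha)\bigr)+\mu\,h(P)+\mu T\log(2\delta)+\frac{d\mu}{\delta}\,n\bigl(h(\alpha)+\log n\bigr).
\]
The first term is absorbed by the last one, since $\nu^2\leq n$ and $\mu>\delta$. After multiplication by $D$, the three other terms are $O(TL/c)$, by \eqref{eq:C3}, \eqref{eq:C1} and~\eqref{eq:C2} respectively. Hence $DS\leq TL/8$ for $c$ large, and one of the $\nu$ forms satisfies
\[
\frac{|\ell(\bw)|}{M_{v_0}\|\bw\|}\geq e^{-TL/8}.
\]

This form is not a specialized functional relation, since those vanish at $\bw$. By Lemma~\ref{lem:estimates}{\rm (b)}, it is not one of the Pad\'e forms either. It is therefore the product of $P$ by a monomial of degree $\delta-d$, and
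\[
\frac{|P(\f(\alpha))|}{\|P\|\,\|\f(\alpha)\|^d}\geq e^{-TL/8}.
\]
Since $T\ll\delta^\tau n$, the theorem follows.\qed

\begin{rem}\label{rem:fixed}
Fix $\alpha$, $D$ and $d$, and take $\delta=\lceil2cDd\rceil$. Then \eqref{eq:C1} and~\eqref{eq:C2} hold for all large~$n$. If $n$ is the least admissible integer satisfying~\eqref{eq:C3}, then $\delta^\tau nL$ is at most a constant times $D^{\tau+1}d^\tau h(P)$ as soon as $h(P)$ is large. This gives back \cite[Thm.~1.1]{AF}.
\end{rem}

\section{Proofs of the results of the introduction}\label{sec:applications}

For $h\geq3$ and $t\geq1$, we shall use the inequalities $1\leq\log h\leq\sqrt h\leq\psi_t(h)$.

\subsection{Proof of Theorem~\ref{thm:measure}}

By a theorem of Andr\'e (\cite{An00}; see \cite[Thm.~4.1]{AF}), each $f_i$ satisfies a linear differential equation with no singularity outside $\{0,\infty\}$. Take the direct sum of the companion systems and of the equation $y'=0$. We obtain a system~\eqref{eq:sys} whose only possible pole is $0$, and a solution $\f$ made of the constant $1$, the $f_i$ and some of their derivatives. For this vector, $\tau=t$ and $\|\f(\alpha)\|\geq1$. We may thus take $\varrho:=1+|\alpha|$.

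Let $\K$ be a field of definition and let $c$ be given by Theorem~\ref{thm:main}. Put $\LL:=\K(\alpha)$ and $D':=D[\K:\QQ]$. In this proof, implied constants may depend on the functions, $d$ and $D$.

Assume that $\Lambda\neq0$. Using the coordinate $1$, homogenize $P(\alpha,X_1,\ldots,X_r)$ to a form $Q$ of degree $d$, so that $Q(\f(\alpha))=\Lambda$. The elementary properties of heights and Liouville's inequality give
\[
h(Q)\ll\log H+h\qquad\text{and}\qquad-\log\|Q\|\leq O(\log H+h).
\]

Put
\[
C_1:=6cD'^2d\qquad\text{and}\qquad\delta:=\bigl\lceil C_1(h/\log h)^{1/(t+1)}\bigr\rceil .
\]
Then $\delta\geq C_1$ and $\delta\psi_t(h)\geq C_1h$. Moreover, $cD'\delta^t\log(2\delta)\leq C_2\psi_t(h)$ for a constant $C_2\geq2$ depending only on $c$, $t$, $d$ and $D'$. Let $x$ be the least real number such that
\[
x\geq\varrho\,e^{C_2\psi_t(h)}\qquad\text{and}\qquad x\log(x/\varrho)\geq cD'h(Q),
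\]
and let $n\in[x,2x]$ be a multiple of $4$. Conditions \eqref{eq:C1} and~\eqref{eq:C3} hold, with $D'$ in place of $D$. Since $\log\varrho\leq\log2+Dh\leq2D'h$, we also have
\[
cD'd\bigl(h(\alpha)+\log n\bigr)\leq cD'd\,(3D'h+L)\leq\frac{C_1h}2+\frac{C_1L}2\leq\delta L,
\]
which is~\eqref{eq:C2}. By the minimality of $x$,
\[
nL\leq4x\log(x/\varrho)\ll h(Q)+\varrho\,\psi_t(h)\,e^{C_2\psi_t(h)}.
\]
As $\delta^t\ll h^{t/(t+1)}$, Theorem~\ref{thm:main} yields
\[
-\log|\Lambda|\leq O\Bigl(h^{\frac t{t+1}}\bigl(\log H+h+\varrho\,\psi_t(h)\,e^{C_2\psi_t(h)}\bigr)\Bigr).
\]
Every fixed power of $h$ is $e^{O(\psi_t(h))}$, so the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:zeros}}

Let $\f:=(f,f',\ldots,f^{(m-1)})$, and let $A$ be the companion matrix of an equation of order $m$ satisfied by $f$. The function $f'/f$ has a pole at the transcendental point $\zeta$, so it is not algebraic over $\Q(z)$. Hence $1\leq\tau\leq m-1$.

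The point $\zeta$ is neither $0$ nor a pole of $A$. Choose a closed disc $\mathbb D$ centered at $\zeta$ which avoids $0$, the poles of $A$ and the other zeros of $f$. We may assume that $\alpha\in\mathbb D$. Then $0<|f(\alpha)|\ll|\zeta-\alpha|$, where implied constants now depend on $f$, $A$ and $\zeta$. Since $\f$ does not vanish on $\mathbb D$, a single value of $\varrho$ is admissible for all $\alpha\in\mathbb D$.

We apply Theorem~\ref{thm:main} with $P=X_1$ and $D':=D[\K:\QQ]$. Put $y:=(h/\log h)^{1/m}$, so that $\log y\geq(\log h)/(2m)$. Let
\[
C_1:=2c+4m(1+\log\varrho)\qquad\text{and}\qquad\delta:=\lceil C_1\max\{D',y\}\rceil .
\]
Let $n$ be the least multiple of $4$ for which $L\geq cD'\delta^{m-1}\log(2\delta)$. Then~\eqref{eq:C1} holds, and \eqref{eq:C3} holds because $h(P)=0$. Next, $\delta L\geq2cD'L$, and
\[
\delta L\geq cD'\delta^m\log(2\delta)\geq cD'\,\frac{C_1h}{2m}\geq2cD'(h+\log\varrho).
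\]
Averaging these two inequalities gives~\eqref{eq:C2}.

We conclude that $-\log|f(\alpha)|\leq\varrho+c\,\delta^{m-1}nL\leq e^{O(L)}$. It remains to observe that
\[
L\ll D\,\delta^{m-1}\log(2\delta)\ll D^m\log(2D)+D\,\psi_{m-1}(h).
\]
This proves the theorem.\qed

\subsection{Proof of Corollary~\ref{coro:points}}

By Northcott's theorem, the heights of the approximations tend to infinity. Liouville's inequality then shows that $\zeta$ is transcendental. Since $\psi_{m-1}(h)=o(h)$, Theorem~\ref{thm:zeros} shows that $\zeta$ is not a zero of any non-zero $E$-function. The ring $\Q[z,f_1,\ldots,f_r]$ consists of $E$-functions, so evaluation at $\zeta$ is injective on it. This gives the formula.

Now let $\zeta$ be a real irrational number that is not a Brjuno number. As $\sum_kq_k^{-1/2}$ converges, we have $\log q_{k+1}\geq\sqrt{q_k}$ for infinitely many $k$. For these $k$, we have $|\zeta-p_k/q_k|\leq\exp(-\sqrt{q_k})$, while $h(p_k/q_k)=\log q_k+O(1)$. The assumption therefore holds with $\varepsilon=1/3$.\qed

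\subsection{Proof of Theorem~\ref{thm:Mahler}}

We may assume that $|a|\leq|f(b)|+1\leq e^{O(b)}$. Apply Theorem~\ref{thm:measure} with $\alpha=b$, $h=\log b\geq3$ and $P=X_1-a$. Then $\log H\ll b$, and
\[
\log|f(b)-a|\geq-O\bigl(b\log b\bigr)-(1+b)\,e^{C\psi_t(\log b)}.
\]
The result follows after enlarging $C$.\qed

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{The multiplicity estimate}\label{app:mult}

We prove Proposition~\ref{prop:mult} by the method of~\cite{BB85}, which consists in applying the residue theorem to the logarithmic derivative of a Wronskian.

Let $x\in\mathbb P^1(\C)$, and let $u$ be $z-x$, or $1/z$ if $x=\infty$. Let $\mathcal R_x$ be the ring of finite sums of terms $\phi\,u^a(\log u)^be^Q$, where $\phi\in\C((u))$, $a\in\C$, $b\in\mathbb N$, and $Q$ is a polynomial without constant term in some root of $u^{-1}$. It is a differential domain, its fraction field has field of constants $\C$, and every linear differential system over $\C((u))$ has a fundamental matrix with entries in $\mathcal R_x$; see \cite[\S3.2]{vdPS}.

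A non-zero element of $\mathcal R_x$ has a unique expansion in the monomials $u^a(\log u)^be^Q$. Let $v_x$ denote the least real part of the exponents $a$ that occur. Then $v_x(yy')\geq v_x(y)+v_x(y')$ and $v_x(y+y')\geq\min\{v_x(y),v_x(y')\}$.

Choose a fundamental matrix $\Phi_x$ of~\eqref{eq:sys} over $\mathcal R_x$, and a real number $\gamma_x\geq0$ such that its entries satisfy $v_x\geq-\gamma_x$. If $x$ is finite and is not a pole of $A$, we take $\gamma_x=0$. Put $\Gamma:=\sum_x\gamma_x$.

The derivation $q^{-1}\Theta$ makes $\mathcal V:=\C(z)[\X]_\delta$ a differential module. By a \emph{solution} of a differential module, we mean a $\C(z)$-linear map to $\mathcal R_x$ that commutes with the derivations. The solutions form a $\C$-vector space whose dimension is the rank of the module. Consequently, every solution of a submodule extends to the whole module. A basis of solutions of $\mathcal V$ is obtained by substituting $\Phi_x\boldsymbol Z$ for $\X$ and taking the coefficients of the monomials in the indeterminates $\boldsymbol Z$. Hence every solution $\sigma$ of $\mathcal V$ satisfies
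\begin{equation}\label{eq:vx}
v_x\bigl(\sigma(\X^{\boldsymbol i})\bigr)\geq-\delta\gamma_x\qquad(|\boldsymbol i|=\delta).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Put $N:=\deg_zU$ and $R:=U(z,\f(z))$. Let
\[
\mathcal L=\partial^s+a_1\partial^{s-1}+\cdots+a_s,\qquad\partial=\frac d{dz},
\]
be the minimal operator of $R$ over $\C(z)$. Then $1\leq s\leq\mu$. For each $x$, choose a basis $y_1,\ldots,y_s$ of the kernel of $\mathcal L$ in $\mathcal R_x$, with $y_1=R$ when $x=0$.

An operator that annihilates $U\in\mathcal V$ annihilates $R$, and so is a left multiple of $\mathcal L$. Thus $U\mapsto y_i$ defines a solution of the submodule generated by $U$. Extend it to a solution $\sigma_i$ of $\mathcal V$, and put
\[
W_x:=\det\bigl((q\partial)^jy_i\bigr)_{1\leq i\leq s,\ 0\leq j<s}
=\det\bigl(\sigma_i(\Theta^jU)\bigr)_{1\leq i\leq s,\ 0\leq j<s}.
\]
This is the Wronskian of the $y_i$ multiplied by $q^{s(s-1)/2}$. It is non-zero, and its logarithmic derivative is the rational function
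\[
g:=\frac{s(s-1)}2\,\frac{q'}q-a_1,
\]
which does not depend on $x$. Therefore $W_x$ is a constant multiple of $u^{r_x}e^Q(1+O(u))$, where $r_x$ is the residue of $g\,dz$ at $x$. By the residue theorem,
\[
\sum_xv_x(W_x)=0 .
\]

The coefficients of $\Theta^jU$, $j<s$, are polynomials of degree at most $N+\theta s$. By~\eqref{eq:vx}, we have $v_x(W_x)\geq-s\delta\gamma_x$ for every finite $x$, and
\[
v_\infty(W_\infty)\geq-s(\delta\gamma_\infty+N+\theta s).
\]
At $x=0$, the entries of the row $i=1$ vanish to order at least $\val R-s$, so that
\[
v_0(W_0)\geq\val R-s-s\delta\gamma_0 .
\]
Adding these inequalities, we obtain
\[
\val R\leq sN+\theta s^2+s+s\delta\Gamma\leq\mu N+(\theta+1+\Gamma)\,\mu(\mu+\delta).\qedhere
\]
\end{proof}

\end{document}
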